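\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\sg}{\mathsf{sign}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\arm}{\mathsf{arm}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cro}{\mathsf{cr}}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
\begin{center}{\large\textbf{\thesection}\quad\textsc{#1}}\end{center}\nopagebreak}
\begin{document}

\begin{center}
{\large\bf INVERSION NUMBER UNDER THE\\[0.5ex]
ROBINSON-SCHENSTED-KNUTH CORRESPONDENCE}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}
\medskip

{\footnotesize
{\sc Abstract.} We lift the formula of Reifegerste and Sj\"ostrand for the sign of a permutation to an exact identity for its inversion number. The new term is read from the bumping routes, and we show that it cannot be replaced by simple statistics of the two tableaux for any modulus greater than two. As a consequence we prove a conjecture of Ayyer and Banerjee on permutations of given shape with few inversions, and extend it to all shapes and all numbers of inversions.\par}

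\sect{Introduction}

The Robinson-Schensted-Knuth correspondence encodes a permutation $\pi$ by two standard Young tableaux $P$ and $Q$ of a common shape $\lambda$. Several statistics of $\pi$ are visible in these tableaux at once, and the sign is one of them. Reifegerste \cite[Theorem 4.3]{reif} and, independently, Sj\"ostrand \cite{sjo} proved that
\begin{equation}\label{sign}
\sg(\pi)=\sg(P)\,\sg(Q)\,(-1)^{\lambda_2+\lambda_4+\cdots}.
\end{equation}
Analogues have since been found for skew tableaux \cite{sjo2}, domino tableaux \cite{pie}, complex reflection groups \cite{mps} and affine permutations \cite{clp}.

These results concern signs only. The inversion number itself was singled out as a harder problem in \cite[Remark 4.2]{reif} and again in \cite[Section 4]{clp}. For general shapes, the known results concern its extreme values. Hohlweg \cite{hoh} showed that the minimum over the permutations of shape $\lambda$ is $b(\lambda)=\sum_r(r-1)\lambda_r$ and found where it is attained. Han reproved this with Viennot's shadow lines (see the accounts in \cite{ab,pah}). Ayyer and Banerjee \cite{ab} conjectured a formula for the number of permutations exceeding the minimum by $\delta$, provided that $\delta$ is less than the length of the shortest column. They proved it for two columns, and as a lower bound in general.

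In Section 3 we count the inversions that are lost in the first row of the insertion. In Section 4 this leads to the main result,
\[
\inv(\pi)+\inv(P)+\inv(Q)=b(\lambda)+2\,\arm(\pi),
\]
where $\arm(\pi)$ is the total arm length of the squares at which bumps occur. Modulo $2$ this is (\ref{sign}).

One would prefer a formula that, like (\ref{sign}), uses only simple statistics of $P$ and of $Q$. Section 5 shows that there is none, even for the residue of $\inv(\pi)$ modulo any fixed $m\ge3$. The residue is a sum of a function of $P$ and a function of $Q$ only for rectangular shapes. For suitable shapes one must distinguish $(n!)^{1/2-o(1)}$ classes of tableaux $P$, and the exponent is optimal. Moreover, any formula for the residue inverts the correspondence itself.

In Section 6 we prove the conjecture of Ayyer and Banerjee. We then answer their question about larger $\delta$ by a formula which is valid for every shape and every $\delta$.

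\sect{Definitions and notations}

Let $\lambda$ be a partition of $n$ with conjugate $\lambda'$. The square $(r,a)$ in row $r$ and column $a$ has \emph{arm length} $\lambda_r-a$ and \emph{leg length} $\lambda'_a-r$. We put
\[
b(\lambda)=\sum_r(r-1)\lambda_r=\sum_a\binom{\lambda'_a}{2}.
\]
Tableaux are standard. As in \cite{reif}, $\inv(T)$ counts the pairs of entries of $T$ in which the smaller entry lies in a lower row, and $\sg(T)=(-1)^{\inv(T)}$. For a word $u$, $\inv(u)$ counts the pairs $i<j$ with $u_i>u_j$.

We identify a permutation with its set of points $(i,\pi_i)$ and call the coordinates \emph{time} and \emph{value}. Any finite set of points with distinct times and distinct values is regarded as a permutation. Its insertion tableau $P$ holds the values and its recording tableau $Q$ the times. We write $x\prec y$ if $x$ is smaller than $y$ in both coordinates, so that the inversions are the incomparable pairs.

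In a \emph{direct sum}, each point of a summand is $\prec$ each point of the next summand. The columns of its shape are those of the summands taken together. A permutation is \emph{indecomposable} if it is not a proper direct sum. It is \emph{layered} if it is a direct sum of decreasing permutations, called its \emph{blocks}.

We use the following standard facts about row insertion \cite{ful,sch}. The value of a point $x$ enters the first row in the column whose index is the largest size of a chain ending in $x$. This index is the \emph{level} of $x$. The largest size of an antichain is $\lambda'_1$. A bumping route never moves to the right.

A \emph{bump} is the displacement of a value from a square. Each entry of $P$ has been bumped once from every row above it, so there are $b(\lambda)$ bumps (cf.\ \cite{dm}). If the bump $z$ displaces the value $j$ from the square $(r,a)$ at time $i$, we put $c(z)=a$ and
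\begin{align*}
\alpha(z)&=\text{the number of entries less than $j$ in row $r$ of $P$},\\
\beta(z)&=\text{the number of entries less than $i$ in row $r$ of $Q$},\\
\cost(z)&=\alpha(z)+\beta(z)-2c(z).
\end{align*}
A bump from the first row is identified with the point $(i,j)$. These points form Viennot's \emph{skeleton} $\pi^-$ \cite{vie}. The tableaux of $\pi^-$ are $P$ and $Q$ without their first rows, and its bumps are the remaining bumps of $\pi$. Finally, let
\[
d(\pi)=\sum_{z\in\pi^-}\cost(z),\qquad \Delta(\pi)=\inv(\pi)-b(\lambda).
\]
We call $\Delta(\pi)$ the \emph{excess} of $\pi$.

\sect{The case of the first row -- Viennot's skeleton}

A \emph{layering} of $\pi$ is a map $h$ from its points to $\{1,\ldots,M\}$ such that $x\prec y$ implies $h(x)<h(y)$. (In \cite{clp,cpy} such numberings are called monotone.) Its fibres, the \emph{layers}, are antichains, and their sizes $(n_1,\ldots,n_M)$ form its \emph{content}. Listing the numbers $h(x)$ by increasing time and by increasing value gives two words $u$ and $v$. We put $\cro(h)=\inv(u)+\inv(v)$.

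The level is a layering with $M=\lambda_1$, which we call \emph{canonical}. Its layers are Viennot's shadow lines. Every layering is pointwise at least the canonical one.

\begin{lem}\label{cross}
For any layering $h$, the number of inversions between different layers is $\cro(h)$. Hence $\inv(\pi)=\sum_a\binom{n_a}{2}+\cro(h)$.
\end{lem}

\begin{proof}
If $h(x)<h(y)$, then $y\not\prec x$. So $y$ is smaller than $x$ in at most one coordinate, and in exactly one if and only if $x$ and $y$ form an inversion.
\end{proof}

The next lemma is the familiar rule for reversing Viennot's construction (see \cite{cpy}).

\begin{lem}\label{back}
\begin{enumerate}
\item[\rm a)] The map $c$ is a layering of $\pi^-$, and $c\le\min(\alpha,\beta)$.
\item[\rm b)] If $z\in\pi^-$ and $c(z)<\min(\alpha(z),\beta(z))$, then there is $z'\in\pi^-$ with $z'\succ z$ and $c(z')=c(z)+1$.
\item[\rm c)] If $\min(\alpha,\beta)$ is a layering of $\pi^-$, then it equals $c$, and $\cost=|\alpha-\beta|$ on $\pi^-$.
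\end{enumerate}
\end{lem}

\begin{proof}
Let $z=(i,j)$ and $a=c(z)$. The occupants of a square only decrease. So from time $i$ on, the first $a$ entries of the first row are less than $j$. Thus $\alpha(z)\ge a$, and any larger value that is bumped later leaves a column to the right of $a$. At time $i$ the row has length $\beta(z)$, so $\beta(z)\ge a$. This proves a).

If $\beta(z)>a$, the square $(1,a+1)$ holds a value $j'>j$ at time $i$. If also $\alpha(z)>a$, its final entry is less than $j$, so $j'$ is bumped later. This proves b).

For c), let $z$ be the latest point at which $c<\min(\alpha,\beta)$. The point $z'$ from b) satisfies $c(z')=\min(\alpha(z'),\beta(z'))>\min(\alpha(z),\beta(z))\ge c(z)+1$, a contradiction.
\end{proof}

\begin{theo}\label{row}
Let $h$ be the canonical layering of $\pi$, with content $(n_a)$ and words $u,v$. Then the layering $c$ of $\pi^-$ has content $(n_a-1)$, and
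\[
\cro(h)=\cro(c)+d(\pi),\qquad \inv(\pi)=\inv(\pi^-)+|\pi^-|+d(\pi).
\]
The number $d(\pi)$ counts the inversions of $u$ and $v$ that involve the first occurrence of a letter. It is zero if and only if $\pi$ is layered.
\end{theo}

\begin{proof}
The points of level $a$ are the successive occupants of the square $(1,a)$. All but the earliest cause a bump there, and all but the lowest are bumped from there. Hence the words of $c$ arise from $u$ and $v$ by deleting the first occurrence of every letter.

The deleted letters stand at the times in the first row of $Q$ and at the values in the first row of $P$. So they appear in increasing order, and none of them is preceded by a larger letter. An inversion of $u$ that is lost therefore consists of the first occurrence of a letter $a$ and a later letter $c(z)<a$, where $z\in\pi^-$. The letters that occur before the time of $z$ are $1,\ldots,\beta(z)$, so $z$ accounts for $\beta(z)-c(z)$ lost inversions. In the same way it accounts for $\alpha(z)-c(z)$ lost inversions of $v$.

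This gives the first equation. The second follows from Lemma \ref{cross}, since $\sum_a(n_a-1)=|\pi^-|$. Finally, a letter that follows a larger letter also follows the first occurrence of that letter. So $d(\pi)=0$ exactly if $u$ and $v$ are weakly increasing, that is, if $\pi$ is layered.
\end{proof}

\sect{The general case -- bumping routes}

Let $\arm(\pi)$ be the sum, over all bumps, of the arm length in the final shape $\lambda$ of the square at which the bump occurs.

\begin{theo}\label{main}
Let $\pi$ correspond to the pair $(P,Q)$ of shape $\lambda$. Then
\[
\inv(\pi)+\inv(P)+\inv(Q)=b(\lambda)+2\,\arm(\pi).
\]
Equivalently, $\Delta(\pi)$ is the sum of the costs of all bumps, each of which is nonnegative.
\end{theo}

\begin{proof}
Deleting the first row of $\lambda$ lowers $b(\lambda)$ by $|\pi^-|$. So Theorem \ref{row} says that
\begin{equation}\label{rec}
\Delta(\pi)=\Delta(\pi^-)+d(\pi).
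\end{equation}
By induction on the number of rows, $\Delta(\pi)=\sum_z\cost(z)$, and the costs are nonnegative by Lemma \ref{back}a).

Let $r(z)$ be the row of the bump $z$. The values bumped from row $r$ are the entries of $P$ below that row. Such a value is smaller than exactly $\lambda_r-\alpha(z)$ entries of row $r$. Likewise, the times of the bumps from row $r$ are the entries of $Q$ below that row. Hence
\begin{equation}\label{tab}
\inv(P)=\sum_z\bigl(\lambda_{r(z)}-\alpha(z)\bigr),\qquad
\inv(Q)=\sum_z\bigl(\lambda_{r(z)}-\beta(z)\bigr).
\end{equation}
Adding these to $\Delta(\pi)$ gives $2\sum_z(\lambda_{r(z)}-c(z))=2\,\arm(\pi)$.
\end{proof}

\begin{rem}
Since $b(\lambda)\equiv\lambda_2+\lambda_4+\cdots\pmod 2$, the theorem contains (\ref{sign}). The closest earlier arguments are those of Sj\"ostrand \cite{sjo}, who follows the sign along each bumping route, and of Chmutov, Lewis and Pylyavskyy \cite[Section 4]{clp}, who study the sign by means of shadow lines.
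\end{rem}

\begin{exa}
Take the permutation $\pi=2\,9\,1\,5\,6\,4\,8\,3\,7$ from \cite{reif}. Here $\lambda=(4,3,1,1)$, $b(\lambda)=8$, $\inv(P)=8$ and $\inv(Q)=7$. The bumps occur at
\[
(1,1),\ (1,2),\ (1,2),\ (2,2),\ (1,2),\ (2,2),\ (3,1),\ (1,4),
\]
so $\arm(\pi)=3+2+2+1+2+1+0+0=11$. Thus $\inv(\pi)=8+22-8-7=15$.
\end{exa}

Let $N(\lambda)$ be the sum of the products of arm length and leg length over all squares. It counts the pairs of squares of which one lies strictly above and strictly to the right of the other. So $\inv(T)\le N(\lambda)$, with equality if $T$ is numbered column by column.

\begin{cor}\label{bounds}
We have
\[
|\inv(P)-\inv(Q)|\le\Delta(\pi)\le 2N(\lambda)-\inv(P)-\inv(Q).
\]
For every $P$, both bounds are attained by some $Q$. If $\lambda$ is a rectangle, the upper bound is attained by all pairs $(P,Q)$.
\end{cor}

\begin{proof}
The lower bound follows from $\cost\ge|\alpha-\beta|$ and (\ref{tab}). A route ending in the square $(s,a)$ contributes at most $\sum_{r<s}(\lambda_r-a)$ to $\arm(\pi)$. Summing over all squares gives $\arm(\pi)\le N(\lambda)$, which is the upper bound. The two bounds coincide if $\inv(Q)=N(\lambda)$.

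Let $\lambda$ be a rectangle with $l$ rows. The $\lambda_1$ canonical layers have at most $l$ points each, hence exactly $l$. So each square of the first row is the place of $l-1$ bumps. Passing to skeletons, we see that the number of bumps at any square is its leg length. Thus $\arm(\pi)=N(\lambda)$.
\end{proof}

The rectangular case also follows from Romik's description of these permutations \cite{rom}. The upper bound should be compared with Geck's relation between the Kazhdan-Lusztig and Murphy bases \cite{geck}.

\begin{exa}\label{hook}
Let $\lambda$ be a hook, and let $p_1<\cdots<p_l$ and $q_1<\cdots<q_l$ be the entries below the first row of $P$ and $Q$. The skeleton is an antichain, so Lemma \ref{back}c) gives
\[
\Delta(\pi)=\sum_{k=1}^l\bigl|(q_k-k)-\bigl(p_{l+1-k}-(l+1-k)\bigr)\bigr|.
\]
For $\lambda=(2,1^l)$, let $x$ be the number of $k$ with $q_k-k=1$ and $y$ the number of $k$ with $p_k-k=2$. The sum is then $l-|x-y|$, and $(x,y)$ ranges over $\{0,\ldots,l\}^2$. So the excess $\delta$ occurs $2(\delta+1)$ times if $\delta<l$, and $\delta+1$ times if $\delta=l$.
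\end{exa}

\sect{Other moduli -- test tableaux}

We write $\inv(P,Q)$ for the inversion number of the permutation with tableaux $(P,Q)$. The results of this section rest on one construction, in which an added first row tests a single entry of a permutation.

Let $\sigma$ be a permutation with tableaux $(P,Q)$ and points $z_1,\ldots,z_p$ in order of time. Let $z_k\mapsto a_k$ and $z_k\mapsto t_k$ be two layerings with $a_k\le t_k\le L$. Assume that the first increases weakly with time and the second increases weakly with value. For $1\le i\le p$ and $a_i\le s\le L$, put
\[
(\beta_1,\ldots,\beta_p)=(a_1,\ldots,a_{i-1},s,L,\ldots,L).
\]
Place a new row of length $L$ on top of $P$ and of $Q$. Renumber the entries, keeping the order of the old ones, so that the value of $z_k$ exceeds exactly $t_k$ new entries and its time exceeds exactly $\beta_k$ new entries. Call the results $\hat P$ and $\hat Q_{i,s}$. They are tableaux, because the entries of $P$ and $Q$ in the square $(1,a)$ belong to points of level $a$, and both $t_k$ and $\beta_k$ are at least the level of $z_k$.

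\begin{lem}\label{test}
For $a_i\le s<L$, the difference $\inv(\hat P,\hat Q_{i,s+1})-\inv(\hat P,\hat Q_{i,s})$ is $1$ if $t_i\le s$, and $-1$ otherwise.
\end{lem}

\begin{proof}
The permutation with tableaux $(\hat P,\hat Q_{i,s})$ has skeleton $\sigma$, up to renumbering, with $\alpha(z_k)=t_k$ and $\beta(z_k)=\beta_k$. Let $z_j\prec z_k$. If $j<i$, then $\min(t_j,\beta_j)=a_j<a_k\le\min(t_k,\beta_k)$. If $j\ge i$, then $\min(t_j,\beta_j)\le t_j<t_k=\min(t_k,\beta_k)$. So $\min(\alpha,\beta)$ is a layering. By Lemma \ref{back}c) and Theorem \ref{row},
\[
\inv(\hat P,\hat Q_{i,s})=\inv(\sigma)+p+\sum_k|t_k-\beta_k|.
\]
Only the term $|t_i-s|$ depends on $s$.
\end{proof}

Modulo $2$ the two answers in the lemma are the same. Every larger modulus separates them.

\begin{theo}\label{invert}
Let $m\ge3$, let $\pi\in\mathcal S_n$ have tableaux $(P,Q)$, and let $1\le i\le n$ and $1\le j<n$. Whether $\pi_i\le j$ is determined by the inversion numbers modulo $m$ of two pairs of tableaux with $3n$ squares. These pairs arise from $(P,Q)$ by adding first rows that depend only on $n,i,j$ and renumbering the old entries.
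\end{theo}

\begin{proof}
Apply Lemma \ref{test} with $\sigma=\pi$, $L=2n$, $a_k=k$, $t_k=n+\pi_k$ and $s=n+j$.
\end{proof}

Thus a formula for $\inv(P,Q)$ modulo $m$ would also be a formula for the inverse correspondence.

Next we measure how much of $P$ such a formula has to use. Call two tableaux $P,P'$ of shape $\lambda$ \emph{$m$-similar} if the residue of $\inv(P,Q)-\inv(P',Q)$ modulo $m$ does not depend on $Q$. Let $k_m(\lambda)$ be the number of similarity classes. By (\ref{sign}), $k_2(\lambda)=1$ for every $\lambda$.

\begin{theo}\label{classes}
For $m\ge3$ and every partition $\lambda$, we have $k_m(\lambda)\ge s_{\lambda'}(1^{\lambda_1})$, the number of semistandard tableaux of shape $\lambda'$ with entries at most $\lambda_1$.
\end{theo}

\begin{proof}
Let $L=\lambda_1$ and $\mu=(\lambda_2,\lambda_3,\ldots)$. The first column of a semistandard tableau of shape $\lambda'$ with entries at most $L$ is forced. So $s_{\lambda'}(1^L)$ counts the fillings $T$ of $\mu$ with letters from $\{1,\ldots,L\}$ that increase strictly along rows and weakly down columns.

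Given $T$, number its squares by increasing letters, taking equal letters from top to bottom. This gives a tableau $P_T$. Let $\sigma$ be its column word, obtained by reading the columns from left to right and each column upwards. It is well known \cite{ful} that $\sigma$ has the tableaux $(P_T,C)$, where $C$ is numbered column by column.

Let $a_k$ be the column and $t_k$ the letter of the $k$th square read. Then $a_k\le t_k\le L$. Each column is a decreasing subsequence of $\sigma$, so $(a_k)$ is a layering that increases weakly with time. Of two equal letters, the lower lies weakly to the left and is read first. So equal letters also give decreasing subsequences, and $(t_k)$ is a layering that increases weakly with value.

The construction above now yields tableaux $\hat P_T$ and $\hat Q_{i,s}$ of shape $\lambda$, and $\hat Q_{i,s}$ does not depend on $T$. Let $T\ne T'$, say with $t_i<t'_i$, and take $s=t_i$. By Lemma \ref{test}, passing from $\hat Q_{i,s}$ to $\hat Q_{i,s+1}$ changes the inversion number by $1$ for $\hat P_T$ and by $-1$ for $\hat P_{T'}$. Hence $\hat P_T$ and $\hat P_{T'}$ are not $m$-similar.
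\end{proof}

For hooks the bound is the number of all tableaux of shape $\lambda$, so it is attained.

\begin{cor}
Let $m\ge3$.
\begin{enumerate}
\item[\rm a)] There are functions $f,g$ with $\inv(P,Q)\equiv f(P)+g(Q)\pmod m$ for all $P,Q$ of shape $\lambda$ if and only if $\lambda$ is a rectangle.
\item[\rm b)] Suppose that, for tableaux with $n$ squares, $\inv(P,Q)$ modulo $m$ is determined by $Q$ and a statistic $f(P)$. Then there is a shape on whose tableaux $f$ takes $(n!)^{1/2-o(1)}$ values. The exponent $1/2$ is optimal.
\end{enumerate}
\end{cor}

\begin{proof}
a) For rectangles use Corollary \ref{bounds}. For any other shape there are at least two fillings $T$ in the preceding proof: put the letter $a$ throughout column $a$, and then either keep the last letter of the last row or raise it to $L$. So $k_m(\lambda)\ge2$.

b) The statistic $f$ takes at least $k_m(\lambda)$ values on the shape $\lambda$. Let $f^\mu$ be the number of tableaux of shape $\mu$, so that $f^\mu\le\sqrt{|\mu|!}$. This already gives the optimality. Put $L=\lceil n/\log n\rceil$ and $p=n-L$. The correspondence for words gives
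\[
\sum_{\mu\vdash p,\ \mu_1\le L}s_{\mu'}(1^L)\,f^\mu=L^p,
\]
and the sum has at most $2^p$ terms. So for some $\lambda=(L,\mu_1,\mu_2,\ldots)$ we have
\[
\log k_m(\lambda)\ge\log s_{\mu'}(1^L)\ge p\log\frac L2-\frac n2\log n=\frac n2\log n-O(n\log\log n).\qedhere
\]
\end{proof}

\sect{Consequences}

Let $w_\lambda(\delta)$ be the number of permutations of shape $\lambda$ with $b(\lambda)+\delta$ inversions. Put $M=\lambda_1$, and let $R(\lambda)$ be the number of distinct rearrangements of $(\lambda'_1,\ldots,\lambda'_M)$.

By (\ref{rec}) and Theorem \ref{row}, the excess is nonnegative and vanishes exactly for layered permutations. This is Hohlweg's theorem \cite{hoh}, and it gives $w_\lambda(0)=R(\lambda)$. To go further, we show that layerings with few crossings are rigid.

\begin{lem}\label{rigid}
Let $u,v$ be words of content $(n_1,\ldots,n_M)$, where all $n_a\ge t\ge1$, and let $\inv(u)+\inv(v)<t$. Then exactly one permutation $\pi$ has a layering $h$ with these words. This layering is canonical, and it is the only layering of $\pi$ with values in $\{1,\ldots,M\}$. The columns of the shape of $\pi$ have the lengths $n_1,\ldots,n_M$ in some order.
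\end{lem}

\begin{proof}
The layers must be antichains. So the positions of $a$ in $u$ must be matched with its positions in $v$ in reverse order, which defines $\pi$ and $h$. Suppose that $y\prec x$ but $h(y)=a>h(x)$. If $y$ is the $j$th point of its layer in time, then at least $j$ points of this layer precede $x$ in time, and at least $n_a+1-j$ precede it in value. This gives $\inv(u)+\inv(v)>n_a\ge t$, a contradiction. So $h$ is a layering.

By Lemma \ref{cross} there are fewer than $t$ inversions between different layers. Hence each point is comparable to some point of every other layer. So a point of layer $a$ is the $a$th member of a chain with $M$ points, and any layering with values in $\{1,\ldots,M\}$ assigns $a$ to it. The canonical layering is such a layering, since no chain has more than $M$ points.

For the shape we use induction on $t$. The claim is clear if $\pi$ is layered. Otherwise $d(\pi)\ge1$, so $t\ge2$. By Theorem \ref{row}, the layering $c$ of $\pi^-$ has content $(n_a-1)$ and $\cro(c)<t-1$. By induction the columns for $\pi^-$ have the lengths $n_a-1$. Now add the first row.
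\end{proof}

Let $p_k(\delta)$ be the number of $k$-coloured partitions of $\delta$, that is, the coefficient of $q^\delta$ in $\prod_{i\ge1}(1-q^i)^{-k}$. The following is the conjecture of Ayyer and Banerjee \cite[Section 2.2]{ab}.

\begin{theo}\label{conj}
If $\delta$ is less than the length $t$ of the shortest column of $\lambda$, then
\[
w_\lambda(\delta)=R(\lambda)\,p_{2(M-1)}(\delta).
\]
\end{theo}

\begin{proof}
Let $\pi$ have shape $\lambda$ and excess $\delta<t$. We claim that its canonical layering has a rearrangement of $\lambda'$ as content. By Lemma \ref{cross}, this layering then has $\cro=\delta$.

We use induction on $t$. The claim is clear if $\pi$ is layered. Otherwise $t\ge2$, and $\Delta(\pi^-)<t-1$ by (\ref{rec}). The shape of $\pi^-$ has $M$ columns, the shortest of length $t-1$. By induction, the canonical layering of $\pi^-$ has a rearrangement of $(\lambda'_a-1)$ as content, and it has $\cro<t-1$. By Lemma \ref{rigid} it coincides with the layering $c$. The claim follows from Theorem \ref{row}.

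Conversely, take a rearrangement $(n_a)$ of $\lambda'$ and words $u,v$ of this content with $\inv(u)+\inv(v)=\delta$. By Lemmas \ref{rigid} and \ref{cross}, they are the canonical words of exactly one permutation, which has shape $\lambda$ and excess $\delta$. So $w_\lambda(\delta)$ counts these pairs of words.

Write $(q)_k=(1-q)\cdots(1-q^k)$. MacMahon's formula \cite[Section 1.7]{sta} gives, for each of the $R(\lambda)$ contents,
\[
\sum_u q^{\inv(u)}=\frac{(q)_n}{(q)_{n_1}\cdots(q)_{n_M}}\equiv\prod_{i\ge1}(1-q^i)^{-(M-1)}\pmod{q^t}.
\]
Square this and take the coefficient of $q^\delta$.
\end{proof}

Ayyer and Banerjee ask what happens for $\delta\ge t$. We shall see that all columns of length at least $\delta+2$ behave alike.

Call two points $x,x'$ \emph{linked} if $x'$ comes directly after $x$ in time and directly before $x$ in value. A \emph{string} is a maximal sequence of successively linked points, possibly a single point. The strings of a layered permutation are its blocks.

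If $x,x'$ are linked, then $x'$ bumps $x$. So a string $B$ with $|B|\ge2$ produces $|B|-1$ bumps. They are successively linked in $\pi^-$, and they share the same $c$, $\alpha$ and $\beta$. We say that $B$ \emph{rests on} the string $B'$ of $\pi^-$ if these bumps lie in $B'$ and have cost zero.

\begin{lem}\label{string}
Let $B'$ be a string of $\pi^-$ with $|B'|>d(\pi)$. Then exactly one string $B$ of $\pi$ rests on $B'$, and $|B|\ge|B'|+1-d(\pi)$.
\end{lem}

\begin{proof}
Some point of $B'$ has cost zero. Along $B'$, the function $\beta$ increases weakly and $\alpha$ decreases weakly. So all points of cost zero have the same value $a=\alpha=\beta=c$, and $\alpha=\beta=a$ on the points between them. The latter points have $c=a$ as well. Otherwise Lemma \ref{back}b) would give a point $z'$ with $c(z')\le a$ that is $\succ$ one, and hence every, point of $B'$, contrary to Lemma \ref{back}a).

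Thus the points of cost zero form a segment $z_1,\ldots,z_g$ of $B'$. They are successive bumps from the square $(1,a)$. So this square has successive occupants $x_0,\ldots,x_g$ such that $z_k$ has the time of $x_k$ and the value of $x_{k-1}$.

Every time of $\pi$ belongs to $\pi^-$ or to the first row of $Q$, and every value belongs to $\pi^-$ or to the first row of $P$. As $\alpha$ and $\beta$ are constant on the segment, $x_1,\ldots,x_g$ have consecutive times and $x_0,\ldots,x_{g-1}$ have consecutive values. So $x_{k-1}$ and $x_k$ are linked for all $k$, with two possible exceptions.
\begin{enumerate}
\item[(i)] Some point lies between $x_0$ and $x_1$ in time. During this period the first row has length $a$ and the square $(1,a)$ is not touched. So the point causes a bump $z$, earlier than $z_1$, with $c(z)<a=\beta(z)$.
\item[(ii)] Some point lies between $x_g$ and $x_{g-1}$ in value. The first $a$ entries in the first row of $P$ are smaller than its value and the others are larger. So it is displaced by a bump $z$, lower than $z_g$, with $\alpha(z)=a$. It never occupied the square $(1,a)$, so $c(z)<a$.
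\end{enumerate}

Now $d(\pi)$ is the sum of the nonnegative terms $\alpha(z)-c(z)$ and $\beta(z)-c(z)$. The points of $B'$ before $z_1$ have $\alpha\ge a\ge\beta\ge c$ and positive cost, hence $\alpha>c$. They are higher than $z_g$, so their terms differ from the term found in (ii). Likewise, the points of $B'$ after $z_g$ have $\beta>c$, and their terms differ from the one found in (i). If $\varepsilon$ of the two exceptions occur, we obtain $d(\pi)\ge|B'|-g+\varepsilon$.

Therefore at least $g-\varepsilon\ge|B'|-d(\pi)\ge1$ of the pairs $(x_{k-1},x_k)$ are linked. Only the first and the last pair can fail, so the linked pairs lie in one string $B$. This string rests on $B'$ and has the asserted length. Any string resting on $B'$ has its bumps among the $z_k$, so it equals $B$.
\end{proof}

Let $\mathcal T_\delta$ be the set of sequences $\tau=(\tau_1,\ldots,\tau_j)$, $j\ge0$, of indecomposable permutations that have at most $\delta+2$ rows each and positive excesses with sum $\delta$. For such a sequence, let $\kappa_i$ be the total number of columns of length $i$ in the shapes of its members, and put $\kappa=\sum_i\kappa_i$. We write $x^{\underline k}=x(x-1)\cdots(x-k+1)$.

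\begin{theo}\label{all}
Let $\lambda$ be any partition and let $\delta\ge0$. Put $\bar\lambda=(\lambda_1,\ldots,\lambda_{\delta+2})$, and let $\nu_i$ be the number of columns of length $i$ in $\bar\lambda$. Then $\mathcal T_\delta$ is finite, and
\[
\frac{w_\lambda(\delta)}{R(\lambda)}=\frac{w_{\bar\lambda}(\delta)}{R(\bar\lambda)}
=\sum_{\tau\in\mathcal T_\delta,\ \kappa\le M}
\frac{\nu_1^{\underline{\kappa_1}}\cdots\nu_{\delta+2}^{\underline{\kappa_{\delta+2}}}}{j!\;M^{\underline{\kappa-j}}}.
\]
In particular, there is a polynomial $F_\delta$ such that $w_\lambda(\delta)=R(\lambda)F_\delta(\lambda_1,\ldots,\lambda_{\delta+2})/M^{\underline\delta}$ for all $\lambda$ with $M\ge\delta$.
\end{theo}

\begin{proof}
Let $\pi$ have excess $\delta$, and let $\pi^{(0)}=\pi,\pi^{(1)},\ldots$ be its iterated skeletons. Put $\Delta_r=\Delta(\pi^{(r)})$ and $d_r=d(\pi^{(r)})$. Let $\rho$ be the least index for which $\pi^{(\rho)}$ is layered. Since $\Delta_r=\Delta_{r+1}+d_r$ and $d_r\ge1$ for $r<\rho$, we have $r+\Delta_r\le\delta$ for $r\le\rho$. The columns of length $k>\rho$ correspond to the blocks of $\pi^{(\rho)}$ with $k-\rho$ points. Call such a block \emph{long} if $k\ge\delta+2$.

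Let $B_\rho$ be a long block. We claim that there are unique strings $B_r$ of $\pi^{(r)}$, for $r<\rho$, such that $B_r$ rests on $B_{r+1}$, and that
\[
|B_r|\ge k-r-\Delta_r\ge k-\delta\ge2\qquad(0\le r\le\rho).
\]
The bound holds for $r=\rho$. If it holds for $r+1$, then $|B_{r+1}|\ge(k-r-\Delta_r)+d_r-1>d_r$, and Lemma \ref{string} gives the claim for $r$.

Now insert a new point between two linked points of $B_0$. In the first row this replaces one bump by two linked bumps with the same $c$, $\alpha$ and $\beta$, and changes nothing else. So if $\rho>0$, then $d_0$ is unchanged and the skeleton is $\pi^{(1)}$ with $B_1$ lengthened by one point. Continuing, we see that every $B_r$ is lengthened, that all $d_r$ are unchanged, and that $\pi^{(\rho)}$ stays layered. Hence the excess is still $\delta$, the column belonging to $B_\rho$ has grown by one square, and the other columns are as before.

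If $k\ge\delta+3$, every $B_r$ has at least three points, so we can shorten $B_0$ in the same way. By the uniqueness of the strings $B_r$, the two operations are inverse to each other.

Fix the columns of length at most $\delta+1$. Count the permutations of excess $\delta$ whose long blocks, from left to right, belong to columns of lengths $k_1,\ldots,k_s$. We have shown that this number does not depend on the values $k_i\ge\delta+2$. The long columns of $\lambda$ can be ordered in $R(\lambda)/R(\bar\lambda)$ ways, and those of $\bar\lambda$ in one way. This proves the first equation.

Next let $\sigma$ be indecomposable with $l$ columns. For each $a=2,\ldots,l$, the first occurrence of $a$ is followed by a smaller letter in one of the canonical words. Otherwise $\sigma$ would be the direct sum of the points of level less than $a$ and the rest. So $\Delta(\sigma)\ge d(\sigma)\ge l-1$ by Theorem \ref{row}. It follows that $\kappa-j\le\delta$ for all $\tau\in\mathcal T_\delta$, and that $\mathcal T_\delta$ is finite.

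The excess is additive on direct sums. So a permutation of shape $\bar\lambda$ and excess $\delta$ is uniquely a direct sum of the members of some $\tau\in\mathcal T_\delta$, in their order, interspersed with $\nu_i-\kappa_i$ decreasing blocks of size $i$ for each $i$. If all $\kappa_i\le\nu_i$, this can be done in
\[
\frac{(M-\kappa+j)!}{j!\,\prod_i(\nu_i-\kappa_i)!}
\]
ways, and otherwise in none. Dividing by $R(\bar\lambda)=M!/\prod_i\nu_i!$ gives the second equation.

For $M\ge\delta$ the condition $\kappa\le M$ may be dropped, since the additional terms vanish. Each denominator $M^{\underline{\kappa-j}}$ divides $M^{\underline\delta}$ as a polynomial, which gives the last assertion.
\end{proof}

\begin{exa}
The set $\mathcal T_1$ consists of the permutations of excess $1$ with two columns and at most three rows. For the column lengths $(2,1)$, $(3,1)$, $(2,2)$, $(3,2)$, $(3,3)$ there are $2,4,2,4,2$ of them, by Example \ref{hook} and Theorem \ref{conj}. Hence, for every partition $\lambda$,
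\[
w_\lambda(1)=2R(\lambda)\left(\lambda_1-1-\frac{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3-1)}{\lambda_1}\right).
\]
\end{exa}

\begin{rem}
The number $\delta+2$ in Theorem \ref{all} is optimal for every $\delta\ge1$. The shapes $(2,1^\delta)$ and $(2,1^{\delta+1})$ agree in their first $\delta+1$ rows and both have $R(\lambda)=2$. But by Example \ref{hook}, $w_\lambda(\delta)$ is $\delta+1$ for the first and $2(\delta+1)$ for the second. The case $\delta=1$ also shows that Theorem \ref{conj} does not extend to $\delta=t$ in general. Theorem \ref{all} reduces each $\delta$ to one finite enumeration, but we do not have a closed form for the polynomials $F_\delta$.
\end{rem}

\bigskip
\renewcommand{\refname}{\centerline{\large\normalfont\scshape References}}
\begin{thebibliography}{99}\small

\bibitem{ab}
A. Ayyer and N. Banerjee, The number of inversions of permutations with fixed shape, {\it Enumer. Combin. Appl.} {\bf 2}:4 (2022), \#S4PP1, arXiv:1712.10122.

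\bibitem{clp}
M. Chmutov, J. B. Lewis and P. Pylyavskyy, Monodromy in Kazhdan-Lusztig cells in affine type A, arXiv:1706.00471.

\bibitem{cpy}
M. Chmutov, P. Pylyavskyy and E. Yudovina, Matrix-ball construction of affine Robinson-Schensted correspondence, arXiv:1511.05861.

\bibitem{dm}
M. Dukes and A. Mullins, A bump statistic on permutations resulting from the Robinson-Schensted correspondence, arXiv:2311.12215.

\bibitem{ful}
W. Fulton, {\it Young tableaux}, Cambridge University Press, 1997.

\bibitem{geck}
M. Geck, Kazhdan-Lusztig cells and the Murphy basis, {\it Proc. London Math. Soc.} {\bf 93} (2006), 635--665.

\bibitem{hoh}
C. Hohlweg, Minimal and maximal elements in Kazhdan-Lusztig double sided cells of $S_n$ and Robinson-Schensted correspondance, arXiv:math/0304059.

\bibitem{mps}
A. Mbirika, T. Pietraho and W. Silver, On the sign representations for the complex reflection groups $G(r,p,n)$, arXiv:1303.5021.

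\bibitem{pah}
N. Pahuja, Minimal inversions in integer matrices of fixed RSK shape, arXiv:2602.14931.

\bibitem{pie}
T. Pietraho, Sign under the domino Robinson-Schensted maps, arXiv:1301.1356.

\bibitem{reif}
A. Reifegerste, Permutation sign under the Robinson-Schensted-Knuth correspondence, {\it Ann. Comb.} {\bf 8} (2004), 103--112, arXiv:math/0309266.

\bibitem{rom}
D. Romik, Permutations with short monotone subsequences, {\it Adv. in Appl. Math.} {\bf 37} (2006), 501--510.

\bibitem{sch}
C. Schensted, Longest increasing and decreasing subsequences, {\it Canad. J. Math.} {\bf 13} (1961), 179--191.

\bibitem{sjo}
J. Sj\"ostrand, On the sign-imbalance of partition shapes, arXiv:math/0309231.

\bibitem{sjo2}
J. Sj\"ostrand, On the sign-imbalance of skew partition shapes, arXiv:math/0507338.

\bibitem{sta}
R. P. Stanley, {\it Enumerative Combinatorics}, vol.~1, second edition, Cambridge University Press, 2012.

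\bibitem{vie}
G. Viennot, Une forme g\'eom\'etrique de la correspondance de Robinson-Schensted, in {\it Combinatoire et repr\'esentation du groupe sym\'etrique}, Lecture Notes in Math. {\bf 579}, Springer, 1977, 29--58.

\end{thebibliography}

\end{document}
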